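\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hopf--Rinow theorem and abnormal geodesics]{The Hopf--Rinow theorem and regular abnormal geodesics in sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

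\begin{abstract}
We determine what remains of the Hopf--Rinow theorem when abnormal minimizers are allowed. A sub-Riemannian manifold is complete as soon as the normal geodesics issuing from a piece of hypersurface are defined for all times, and this is false in codimension two. The counterexamples come from regular abnormal geodesics whose endpoints are joined by no normal geodesic, of any length. As an application, we prove that the exponential map of a free Carnot group is onto if and only if the step is at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hopf--Rinow theorem says that a Riemannian manifold is complete if and only if the exponential map at one point is everywhere defined, and that this map is then onto. Its sub-Riemannian counterpart goes back to Strichartz \cite[Section 7]{Str86}, whose proofs require the distribution to be strongly bracket generating, see \cite{Str89}. More generally, both statements hold when there are no abnormal minimizers \cite[Chapter 11]{ABB}. The problem of removing this assumption has two parts: does completeness of normal geodesics imply metric completeness, and does metric completeness imply that any two points are joined by a normal geodesic?

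Minimizers that are not normal were discovered by Montgomery \cite{Mon}, and further examples were given in \cite{LS} and, for Carnot groups, in \cite{GK}. These examples do not decide either question, since the endpoints of such a minimizer might be joined by a longer normal geodesic. In the positive direction, on a complete manifold the image of the exponential map is dense, has full measure in corank one \cite{RT}, and contains an open dense set \cite{Agr}. That it need not be the whole manifold is stated, without an example, in \cite[Section 5.4]{FR}, and we do not know of a proof in print. The difficulty is that one has to exclude normal geodesics of every length and with arbitrarily large covectors.

In this paper we solve both parts of the problem, and we show that the threshold is codimension one. A sub-Riemannian manifold is complete if and only if the exponential map is everywhere defined at all points of some hypersurface, however small (Theorem~\ref{thm:HR}). On a complete manifold, the image of each exponential map is dense in every hypersurface (Theorem~\ref{thm:dense}). Both results are sharp. In every dimension $n\ge3$ there is a complete real-analytic structure whose exponential map misses a submanifold of codimension two (Theorem~\ref{thm:codim2}). There is also an incomplete one whose exponential map is everywhere defined at all points of such a submanifold (Corollary~\ref{cor:HRfails}). In particular, the one-point form of the Hopf--Rinow theorem is false.

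Our starting point is the work of Rizzi, Sigalotti and Tedesco \cite{RST} on the branching of regular abnormal geodesics. As in \cite{MR,RST}, we follow the affine space of normal lifts of an arc while the arc grows. We also rely on the fact, due to Liu and Sussmann \cite{LS} and made uniform in \cite{RST}, that short regular abnormal arcs are unique minimizers. The new step is to apply this fact to a \emph{second} metric. If an expanding symmetry of the distribution slides a regular abnormal geodesic along itself, we construct a metric for which any normal geodesic with the same endpoints is at most as long as the abnormal arc. The two curves must then coincide (Theorem~\ref{thm:main}).

In Section~\ref{sec:rank2} we apply this criterion to arbitrary metrics on Martinet and Engel distributions, and to Carnot groups. We prove that the exponential map of a free Carnot group of rank at least two is onto exactly when the step is at most three (Theorem~\ref{thm:free}).

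Section~\ref{sec:rank3} contains two examples of a different nature. The first one is a Carnot group of step three whose exponential map is not onto, and three is the least possible step. The second one is built on the local branching of \cite[Section 5]{RST}: two points are joined by no normal geodesic, although the minimizer between them is the union of two overlapping normal geodesics.

\section{Preliminaries}\label{sec:prel}

Our reference for the material of this section is \cite{ABB}. Throughout, $M$ is a connected smooth manifold of dimension $n\geq2$, $\Delta$ is a smooth bracket-generating distribution of constant rank $m$, and $g$ is a smooth metric on $\Delta$. We write $L(\gamma)$ for the length of a horizontal curve, $d$ for the sub-Riemannian distance, and $\bar B(q,r)$ for its closed balls. \emph{Complete} always means complete as a metric space. A \emph{hypersurface} is a nonempty smooth embedded submanifold of codimension one, not necessarily closed.

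For $Y\in\Vect(M)$ and $\lambda\in T_q^*M$ we set $h_Y(\lambda)=\scal{\lambda}{Y(q)}$. Given a local frame $X_1,\dots,X_m$ of $\Delta$, we write $X_{ij}=[X_i,X_j]$, $X_{ijk}=[X_i,X_{jk}]$, and so on, and we denote by $h_i,h_{ij},\dots$ the corresponding functions. Assume that the frame is orthonormal, and let $\gamma$ be a horizontal curve with $\dot\gamma=\sum_iu_iX_i$. A curve of covectors $\lambda(\cdot)$ over $\gamma$ is a \emph{lift} if
\begin{equation}\label{eq:lift}
\frac{d}{dt}h_Y(\lambda(t))=\sum_{i=1}^m u_i(t)\,h_{[X_i,Y]}(\lambda(t))\qquad\forall\, Y\in\Vect(M).
\end{equation}
This is a linear differential equation, and it is invariant under reparametrization. A lift is \emph{normal} if $h_i(\lambda)=u_i$ for all $i$. It is \emph{abnormal} if it is nonzero and $h_i(\lambda)=0$ for all $i$. Abnormal lifts do not depend on the metric and can be computed in any frame of $\Delta$.

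Normal lifts are the integral lines of the Hamiltonian vector field $\vec H$ of $H=\frac12\sum_ih_i^2$, and their projections are the \emph{normal geodesics}. These are smooth and have constant speed, and the reverse of a normal geodesic is normal. The \emph{exponential map} $\exp_q$ sends $\lambda\in T_q^*M$ to the projection of $e^{\vec H}(\lambda)$, whenever this is defined. We say that $\exp_q$ is \emph{entire} if it is defined on all of $T_q^*M$. A curve with an abnormal lift and no normal one is \emph{strictly abnormal}.

We use the following standard facts.
\begin{itemize}
\item[(F1)] If $\bar B(q,r)$ is compact, then $q$ is joined by a length minimizer to every point at distance less than $r$. If $M$ is complete, then closed balls are compact and $\vec H$ is a complete vector field.
\item[(F2)] Fix a generating family for $(\Delta,g)$, let $E$ be the endpoint map from a given point, and let $u$ be the minimal control of a curve $\gamma$. A covector $\xi$ at the endpoint of $\gamma$ is the final value of a normal lift if $\xi\circ D_uE=\scal{u}{\cdot}_{L^2}$. It is the final value of an abnormal lift if $\xi\ne0$ and $\xi\circ D_uE=0$.
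\item[(F3)] A constant speed length minimizer with no normal lift has an abnormal lift along which all the $h_{ij}$ vanish (the Goh condition, see \cite{AS} and \cite[Chapter 12]{ABB}).
\end{itemize}

\subsection{Normal lifts and regular abnormal geodesics}

Let $\gamma$ be a unit speed horizontal curve defined on an interval $I=[0,a]$ or $I=[0,a)$. Following \cite{MR,RST}, for $t\in I\setminus\{0\}$ we let $\Nn_t\subset T^*_{\gamma(0)}M$ be the set of initial values of the normal lifts of $\gamma|_{[0,t]}$. We let $\Aa_t$ be the vector space formed by $0$ and the initial values of its abnormal lifts. Since \eqref{eq:lift} is linear, $\Nn_t$ is either empty or an affine space modeled on $\Aa_t$.

\begin{lemma}\label{lem:nested}
If $\Nn_t\neq\emptyset$ for every $t\in I\setminus\{0\}$, then $\gamma$ is a normal geodesic on $I$.
\end{lemma}

\begin{proof}
The affine spaces $\Nn_t$ decrease with $t$, so one of minimal dimension is contained in all the others. The integral line of $\vec H$ through any of its points is a lift of $\gamma|_{[0,t]}$ for every $t$.
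\end{proof}

\begin{definition}
Assume that $m=2$. A smooth horizontal curve with nowhere vanishing velocity is \emph{regular abnormal} if it has an abnormal lift along which $(h_{112},h_{212})$ never vanishes.
\end{definition}

This notion depends only on $\Delta$. Hence the next result applies to a given curve for every choice of the metric.

\begin{theorem}[{\cite{LS}, see also \cite[Theorem 6.1]{RST}}]\label{thm:LS}
Let $m=2$ and let $\gamma:[0,T]\to M$ be regular abnormal. There exists $\tau>0$ such that, for every $t\in(0,\tau]$, the arc $\gamma|_{[0,t]}$ is, up to reparametrization, the only length minimizer between its endpoints.
\end{theorem}

\section{Completeness and hypersurfaces}\label{sec:positive}

In this section the rank is arbitrary. We first show that an incomplete manifold can be left along a ray starting at any point. Set
\[
\rho(q)=\sup\{r>0\mid \bar B(q,r)\text{ is compact}\}\in(0,+\infty].
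\]
If $M$ is not complete, then $\rho$ is finite everywhere. It is then $1$-Lipschitz with respect to $d$, by the triangle inequality.

\begin{lemma}\label{lem:ray}
Assume that $M$ is not complete. For every $q\in M$ there is a unit speed horizontal curve $\gamma:[0,\rho(q))\to M$ such that $\gamma(0)=q$ and $\rho(\gamma(t))=\rho(q)-t$ for all $t$.
\end{lemma}

\begin{proof}
Let $r=\rho(q)/2$ and $\Sigma=\{d(q,\cdot)=r\}$. This set is compact, and it is nonempty because $M$ is connected and not compact. Let $\mu=\min_\Sigma\rho$. The Lipschitz property gives $\mu\geq r$.

Fix $0<\eta<\mu/3$ and a finite $\eta$-net $q_1,\dots,q_N$ of $\Sigma$. Let $q'$ satisfy $r\le d(q,q')\le r+\mu-3\eta$. An almost minimizing curve from $q$ to $q'$ crosses $\Sigma$, so $q'$ is within $\mu-2\eta$ of $\Sigma$, and thus within $\mu-\eta$ of some $q_i$. Therefore $\bar B(q,r+\mu-3\eta)$ is covered by the compact balls $\bar B(q,r)$ and $\bar B(q_i,\mu-\eta)$, and it is compact. Letting $\eta\to0$ we find $\rho(q)\geq r+\mu$, so that $\mu=r$.

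By (F1), there is a length minimizer from $q$ to a point of $\Sigma$ where $\rho=\rho(q)-r$. Since $\rho$ is $1$-Lipschitz, it decreases at unit rate along this minimizer. We repeat the construction from the new point, and concatenate the resulting arcs.
\end{proof}

The next lemma adapts to hypersurfaces the variational argument of \cite{RT}.

\begin{lemma}\label{lem:hyp}
Let $f:M\to\R$ be $1$-Lipschitz with respect to $d$, and let $S$ be a hypersurface. The points $q$ of a dense subset of $S$ have the following property. Every unit speed horizontal curve $\gamma$, defined on $[0,a]$ or $[0,a)$, such that $\gamma(0)=q$ and $f(\gamma(t))=f(q)-t$ for all $t$, is a normal geodesic.
\end{lemma}

\begin{proof}
Since $\Delta$ is bracket generating, it is not tangent to any open subset of $S$. Thus the points where $\Delta\not\subset TS$ form an open dense subset of $S$. Let $q_0$ be one of them. In coordinates on $S$, we minimize the continuous function $f+K|\cdot-q_0|^2$ over a small closed ball centered at $q_0$. For $K$ large, a minimum point $q$ is interior and as close to $q_0$ as we wish. In particular $\Delta_q\not\subset T_qS$, and there is a smooth function $\varphi$ on $M$ such that
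\[
\varphi(q)=f(q),\qquad \varphi\le f\quad\text{on a neighborhood of $q$ in $S$}.
\]

Let $\gamma$ be as in the statement and fix $t>0$ in its domain. If $\sigma:[0,t]\to M$ is a horizontal curve from $\gamma(t)$ to a point $q'\in S$ close to $q$, then
\[
L(\sigma)\geq f(q')-f(\gamma(t))\geq t+\varphi(q')-\varphi(q)>0.
\]
By the Cauchy--Schwarz inequality, any control $u'$ of $\sigma$ satisfies
\[
\tfrac12\|u'\|_{L^2}^2\geq\psi(q'),\qquad\text{where }\ \psi:=\frac{(t+\varphi-\varphi(q))^2}{2t}.
\]
Equality holds for the minimal control $u$ of the reverse of $\gamma|_{[0,t]}$. Let $E$ be the endpoint map from $\gamma(t)$, and let $k$ be a defining function of $S$ near $q$. We have shown that $u$ is a local minimum of $\frac12\|\cdot\|_{L^2}^2-\psi\circ E$ under the constraint $k\circ E=0$.

If we had $d_qk\circ D_uE=0$, then by (F2) the covector $d_qk$ would annihilate $\Delta_q$, which is not the case. The constraint is therefore regular, and there is $c\in\R$ such that
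\[
\scal{u}{\cdot}_{L^2}=(d_q\psi+c\,d_qk)\circ D_uE.
\]
By (F2) the reverse of $\gamma|_{[0,t]}$ is normal, hence $\Nn_t\ne\emptyset$. As $q$ does not depend on $t$, we conclude by Lemma~\ref{lem:nested}.
\end{proof}

\begin{theorem}\label{thm:HR}
For any sub-Riemannian manifold, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is complete;
\item[(ii)] the vector field $\vec H$ is complete;
\item[(iii)] there is a hypersurface $S$ such that $\exp_q$ is entire for every $q\in S$.
\end{itemize}
If $q$ is a point from which no strictly abnormal minimizer issues, they are also equivalent to $\exp_q$ being entire.
\end{theorem}

\begin{proof}
By (F1), (i) implies (ii). Clearly (ii) implies that every $\exp_q$ is entire, and in particular (iii).

Assume that $M$ is not complete, and let $S$ be a hypersurface. By Lemma~\ref{lem:hyp} applied to $f=\rho$, there is $q\in S$ for which the curve $\gamma$ of Lemma~\ref{lem:ray} is a normal geodesic. Since $\rho$ is positive and continuous on $M$ and $\rho(\gamma(t))\to0$, this geodesic has no limit as $t\to\rho(q)$. Hence $\exp_q$ is not entire, and (iii) fails.

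For the last assertion, observe that $d(q,\gamma(t))\ge\rho(q)-\rho(\gamma(t))=t$ for the curve of Lemma~\ref{lem:ray}. Its initial arcs are thus minimizers, and they are normal by assumption. By Lemma~\ref{lem:nested} the whole curve is normal, and we conclude as before.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $M$ be complete, $p\in M$, and let $S$ be a hypersurface. The points joined to $p$ by a minimizing normal geodesic form a dense subset of $S$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hyp} to $f=d(p,\cdot)$ and to a minimizer from $q$ to $p$.
\end{proof}

\section{Normal geodesics and symmetries}\label{sec:sym}

We now turn to the tool that excludes normal geodesics.

\begin{definition}
A vector field $U$ is a \emph{symmetry} of $\Delta$ if $[U,X]$ is horizontal whenever $X$ is. Its \emph{strain} is the symmetric bilinear form $B=\frac12\mathcal L_Ug$ on $\Delta$, that is,
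\[
2B(X,Y)=U(g(X,Y))-g([U,X],Y)-g(X,[U,Y]).
\]
\end{definition}

The following identity is Noether's theorem with a source term. In mechanics it is known as the virial identity, and for the dilations of a Carnot group it was exploited in \cite{LP}.

\begin{lemma}\label{lem:virial}
Let $U$ be a symmetry with strain $B$, and let $\sigma:[0,\ell]\to M$ be a normal geodesic with normal lift $\lambda$. Then
\[
\int_0^\ell B(\dot\sigma,\dot\sigma)\,dt=h_U(\lambda(\ell))-h_U(\lambda(0)).
\]
\end{lemma}

\begin{proof}
In a local orthonormal frame, the vector fields $[X_i,U]$ are horizontal and $\lambda|_\Delta=g(\dot\sigma,\cdot)$. Hence \eqref{eq:lift} gives
\[
\frac{d}{dt}h_U(\lambda)=\sum_{i,j}u_iu_j\,g([X_i,U],X_j)=B(\dot\sigma,\dot\sigma).\qedhere
\]
\end{proof}

If $U$ is horizontal at the endpoints of $\sigma$, the right-hand side in Lemma~\ref{lem:virial} is bounded in terms of the speed of $\sigma$, however large the covector may be. This is the origin of the next result.

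\begin{theorem}\label{thm:main}
Let $m=2$, and let $\gamma:[0,T]\to M$ be a unit speed regular abnormal curve with $\gamma(0)=q$. Let $U$ be a symmetry of $\Delta$, with strain $B$, which vanishes at $q$ and is tangent to $\gamma$. Assume that:
\begin{itemize}
\item[(a)] there is $\kappa>0$ such that $B(v,v)\geq\kappa\, g(v,v)$ for all $v\in\Delta$;
\item[(b)] $2B(v,v)>B(\dot\gamma(0),\dot\gamma(0))\,g(v,v)$ for all nonzero $v\in\Delta_q$.
\end{itemize}
Then there is $\tau>0$ such that, for every $t\in(0,\tau]$, any unit speed normal geodesic from $q$ to $\gamma(t)$ coincides with $\gamma|_{[0,t]}$. In particular, for such $t$, the point $\gamma(t)$ is in the image of $\exp_q$ if and only if $\Nn_t\neq\emptyset$.
\end{theorem}

\begin{proof}
We write $|\cdot|$ for the norm of $g$. After reducing $T$, we choose a connected neighborhood $O$ of $q$ containing $\gamma$, and an orthonormal frame $e,e^\perp$ of $\Delta$ on $O$ such that $e=\dot\gamma$ along $\gamma$. Let $b=B(e,e)$. By (b), after shrinking $O$ and $T$, there is $c>0$ such that
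\begin{equation}\label{eq:convex}
B(w,w)-\tfrac b2|w|^2\geq c|w|^2\qquad\forall\, w\in\Delta|_O.
\end{equation}

\emph{Step 1: an auxiliary metric.} On $\Delta|_O$ consider the linear forms
\[
\theta(v)=2B(e,v)-b\,g(e,v),\qquad \eta(v)=g(e^\perp,v).
\]
They are independent, because $\theta(e)=b>0$ and $\eta(e)=0$. Thus
\[
\tilde g=\theta^2+c\kappa\,\eta^2
\]
is a smooth metric on $\Delta|_O$. We claim that
\begin{equation}\label{eq:aux}
\sqrt{\tilde g(v,v)}\le B(v,v)\quad\text{if }|v|=1,\qquad\text{with equality for }v=e.
\end{equation}
The equality is clear. If $|v|=1$, then $|v-e|^2=2-2g(e,v)$, and by \eqref{eq:convex}
\[
B(v,v)-\theta(v)=B(v-e,v-e)-\tfrac b2|v-e|^2\geq c\,|v-e|^2\geq c\,\eta(v)^2.
\]
Applying this to $\pm v$ we get $B(v,v)\geq|\theta(v)|+c\,\eta(v)^2$. We multiply by $B(v,v)$, which is at least $|\theta(v)|$ and at least $\kappa$, and we obtain $B(v,v)^2\geq\tilde g(v,v)$. This proves \eqref{eq:aux}.

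\emph{Step 2: the length of the abnormal arc.} Write $U(\gamma(t))=f(t)\dot\gamma(t)$, with $f$ smooth and $f(0)=0$. Since $U$ and $e$ are both tangent to $\gamma$, we have $[U,e]=-f'e$ along $\gamma$. Hence $b(\gamma(t))=f'(t)$. Denoting by $\tilde L$ the length with respect to $\tilde g$, we deduce from \eqref{eq:aux} that
\begin{equation}\label{eq:Lgamma}
\tilde L(\gamma|_{[0,t]})=f(t)>0\qquad\forall\, t\in(0,T].
\end{equation}

\emph{Step 3: the length of a normal geodesic.} Let $\sigma:[0,\ell]\to M$ be a unit speed normal geodesic from $q$ to $\gamma(t)$, with normal lift $\lambda$. We make no assumption on $\ell$. Since $U(q)=0$, Lemma~\ref{lem:virial} gives
\begin{equation}\label{eq:Lsigma}
\int_0^\ell B(\dot\sigma,\dot\sigma)\,ds=\scal{\lambda(\ell)}{f(t)\dot\gamma(t)}=f(t)\,g(\dot\sigma(\ell),\dot\gamma(t))\le f(t).
\end{equation}
By (a), $\ell\leq f(t)/\kappa$. Thus $\sigma$ is contained in $O$ as soon as $t$ is below a threshold which does not depend on $\sigma$. Then \eqref{eq:aux}, \eqref{eq:Lgamma} and \eqref{eq:Lsigma} yield
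\[
\tilde L(\sigma)\le\tilde L(\gamma|_{[0,t]}).
\]
The curve $\gamma$ is regular abnormal also in the sub-Riemannian manifold $(O,\Delta,\tilde g)$. By Theorem~\ref{thm:LS}, if $t$ is small then $\sigma$ is a reparametrization of $\gamma|_{[0,t]}$. Both curves have unit speed for $g$, so they coincide.
\end{proof}

\section{Examples in rank two}\label{sec:rank2}

\subsection{Martinet and Engel distributions}

The Martinet distribution on $\R^3$ and the Engel distribution on $\R^4$ are generated, respectively, by
\begin{align}
X_1&=\partial_x, & X_2&=\partial_y+\tfrac{x^2}{2}\partial_z,\tag{M}\label{eq:M}\\
X_1&=\partial_x, & X_2&=\partial_y+x\,\partial_w+\tfrac{x^2}{2}\partial_z.\tag{E}\label{eq:E}
\end{align}
In both cases the positive $y$-axis is regular abnormal. Indeed, $dz$ is an abnormal lift along which $h_{112}=1$. The vector field
\[
U=x\,\partial_x+y\,\partial_y+2w\,\partial_w+3z\,\partial_z,
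\]
where the term in $w$ is omitted for \eqref{eq:M}, vanishes at the origin and is tangent to the $y$-axis. It is a symmetry, since $[U,X_i]=-X_i$. For any metric $g$, its strain is
\begin{equation}\label{eq:strain}
B(X_i,X_j)=g(X_i,X_j)+\tfrac12U\big(g(X_i,X_j)\big).
\end{equation}
In particular $B=g$ at the origin. Hence condition (b) of Theorem~\ref{thm:main} always holds, and condition (a) holds in a neighborhood $O$ of the origin. Applying the theorem to the manifold $O$ we obtain the following.

\begin{corollary}\label{cor:Engel}
Let $g$ be any metric on the distribution \eqref{eq:M} or \eqref{eq:E}, and let $\gamma$ be the positive $y$-axis, parametrized with unit speed. There exist a neighborhood $O$ of the origin and $\tau>0$ with the following property. If $0<t\le\tau$ and $\gamma|_{[0,t]}$ is strictly abnormal, then no normal geodesic contained in $O$ joins $\gamma(0)$ to $\gamma(t)$.
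\end{corollary}

By Engel's normal form, this applies near every point of every four-dimensional manifold with growth vector $(2,3,4)$. Recall also that strict abnormality is the generic situation \cite{LS,CJT}. To obtain a global statement, it is enough to choose a metric for which (a) holds everywhere.

\begin{theorem}\label{thm:codim2}
For every $n\geq3$ there is a complete real-analytic sub-Riemannian structure on $\R^n$ such that the image of $\exp_0$ is disjoint from a nonempty submanifold $\Sigma$ of codimension two.
\end{theorem}

\begin{proof}
Let first $n=3$. We equip \eqref{eq:M} with the metric
\[
g=dx^2+\phi(x)\,dy^2,\qquad \phi(x)=2+\frac{x}{1+x^2}.
\]
On horizontal curves from the origin of length at most $r$, the coordinates $x,y$, and then $z$, are bounded in terms of $r$. Hence closed balls are compact and the structure is complete. Since $\phi\geq3/2$ and $|x\phi'(x)|\le1/2$, formula \eqref{eq:strain} gives
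\[
B=dx^2+\big(\phi+\tfrac12x\phi'\big)dy^2\geq\tfrac56\,g,
\]
so that Theorem~\ref{thm:main} applies on $\R^3$. The Hamiltonian is
\[
H=\frac12\,p_x^2+\frac{(p_y+x^2p_z/2)^2}{2\phi(x)}.
\]
Along a normal lift of a nontrivial arc of the $y$-axis we would have $p_x=\dot x=0$ and $p_y\ne0$. But then $\dot p_x=p_y^2\,\phi'(0)/(2\phi(0)^2)\neq0$, a contradiction. Thus $\Nn_t=\emptyset$ for all $t>0$, and $\exp_0$ misses a segment $\Sigma_0=\{(0,y,0)\mid0<y<y_0\}$.

For $n>3$ we take the product with the Euclidean space $\R^{n-3}$. Normal geodesics of a product project to normal geodesics of the factors, so we can take $\Sigma=\Sigma_0\times\R^{n-3}$.
\end{proof}

\begin{corollary}\label{cor:HRfails}
For every $n\geq3$ there is a real-analytic sub-Riemannian structure on $\R^n\setminus\{0\}$ which is not complete, and such that $\exp_q$ is entire for all $q$ in a nonempty submanifold of codimension two.
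\end{corollary}

\begin{proof}
We remove the origin from the manifold of Theorem~\ref{thm:codim2}. The result is not complete, since it contains a horizontal curve of finite length that tends to the origin. A normal geodesic of $\R^n$ issuing from $q\in\Sigma$ is defined for all times by (F1). It never meets the origin, since otherwise its reverse would join $0$ to $q$.
\end{proof}

\begin{remark}
By a theorem of Serre, any two points of a complete non-contractible Riemannian manifold are joined by infinitely many geodesics. The product of the structure of Theorem~\ref{thm:codim2} with a round sphere is complete and non-contractible, and it contains two points joined by no normal geodesic.
\end{remark}

\subsection{Free Carnot groups}

Let $F_{r,s}$ be the free Carnot group of rank $r$ and step $s$. Its Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ is generated by an orthonormal basis $X_1,\dots,X_r$ of $\g_1$. We identify $\g$ with the left-invariant vector fields, and we denote by $\exp$ the sub-Riemannian exponential map at the identity. By freeness, every linear map of $\g_1$ extends to an endomorphism of the group.

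\begin{theorem}\label{thm:free}
Let $r\geq2$. The sub-Riemannian exponential map of $F_{r,s}$ is onto if and only if $s\le3$.
\end{theorem}

\begin{proof}
\emph{The case $r=2$, $s\geq4$.} For $k>0$, let $\alpha_k$ be the automorphism that sends $X_1$ to $kX_1$ and $X_2$ to $k^2X_2$. The vector field $U=\frac{d}{dk}\big|_{k=1}\alpha_k$ vanishes at the identity and satisfies
\[
[U,X_1]=-X_1,\qquad [U,X_2]=-2X_2.
\]
It is thus a symmetry, with strain $B(v,v)=v_1^2+2v_2^2$. Let $\gamma$ be the curve issuing from the identity with
\[
\dot\gamma(t)=X_1+2tX_2.
\]
The curves $t\mapsto\alpha_k(\gamma(t))$ and $t\mapsto\gamma(kt)$ have the same control, so they coincide. Hence $U(\gamma(t))=t\dot\gamma(t)$. Since $B\geq g$ and $\dot\gamma(0)=X_1$, conditions (a) and (b) of Theorem~\ref{thm:main} hold.

Along $\gamma$, equation \eqref{eq:lift} reads
\begin{equation}\label{eq:freelift}
\dot h_Y=h_{[X_1,Y]}+2t\,h_{[X_2,Y]}\qquad\forall\, Y\in\g.
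\end{equation}
Recall that $X_{112},X_{212}$ form a basis of $\g_3$, that $X_{1112},X_{2112},X_{2212}$ form a basis of $\g_4$, and that $X_{1212}=X_{2112}$. Therefore a solution of \eqref{eq:freelift} is given by
\[
h_1=h_2=h_{12}=0,\quad h_{112}=-2t,\quad h_{212}=1,\quad h_{1112}=-2,\quad h_{2112}=h_{2212}=0,
\]
and $h_Y=0$ for $Y\in\g_j$, $j\ge5$. This shows that $\gamma$ is regular abnormal.

By nilpotency, for every solution of \eqref{eq:freelift} the functions $h_Y$ are polynomials in $t$. A normal lift of an arc of $\gamma$, reparametrized with unit speed, would give a solution with $h_1=(1+4t^2)^{-1/2}$ on an interval, which is impossible. By Theorem~\ref{thm:main}, $\gamma(t)$ is not in the image of $\exp$ for small $t>0$.

\emph{The case $r>2$, $s\geq4$.} The subgroup generated by $X_1,X_2$ is a copy of $F_{2,s}$. Consider the automorphisms that fix $X_1,X_2$ and multiply $X_3,\dots,X_r$ by $k$. Their generator is a symmetry which vanishes on $F_{2,s}$, and its strain is $\sum_{i\geq3}v_i^2$. By Lemma~\ref{lem:virial}, a normal geodesic between two points of $F_{2,s}$ has $u_3=\dots=u_r=0$. It is then contained in $F_{2,s}$, and the restriction of its lift is a normal lift in $F_{2,s}$. We conclude by the previous case.

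\emph{The case $s\le3$.} We show that every constant speed minimizer $\gamma$ issuing from the identity is normal, by the reduction argument of \cite{TY,LMOPV}. We argue by induction on $r$, the case $r\le 1$ being trivial. Assume that $\gamma$ is not normal, and let $u(t)\in\g_1$ be its control. By (F3), $\gamma$ has an abnormal lift that vanishes on $\g_1\oplus\g_2$. This forces $s=3$, and the restriction of the lift to $\g_3$ is a nonzero constant $\xi\in\g_3^*$. Differentiating $h_Y=0$ for $Y\in\g_2$, we see that $u(t)$ belongs for a.e.\ $t$ to
\[
W=\{X\in\g_1\mid \xi([X,\g_2])=0\}.
\]
This is a proper subspace, since $[\g_1,\g_2]=\g_3$. Hence $\gamma$ is a minimizer in the subgroup $F_W$ generated by $W$, which is free of smaller rank. By induction, $\gamma$ has a normal lift $\lambda$ in $F_W$.

The orthogonal projection of $\g_1$ onto $W$ extends to a homomorphism $\Pi$ from $\g$ onto the Lie algebra of $F_W$, and $\Pi u=u$. The functions $t\mapsto h_{\Pi Y}(\lambda(t))$, for $Y\in\g$, then solve \eqref{eq:lift}. For $Y\in\g_1$ they equal $g(u,\Pi Y)=g(u,Y)$. They define a normal lift of $\gamma$ in $F_{r,s}$, a contradiction.
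\end{proof}

\begin{remark}
The first part of the proof applies without changes to the quotient of $F_{2,4}$ by the span of $X_{2112}$ and $X_{2212}$. This is a six-dimensional Carnot group with growth vector $(2,3,5,6)$. The use of a lifted parabola as a strictly abnormal geodesic in a Carnot group goes back to \cite{GK}.
\end{remark}

\section{Examples in rank three}\label{sec:rank3}

The two examples of this section are not covered by Theorem~\ref{thm:main}. In both of them a coordinate $z$ records the integral $\frac12\int x^2\,dy$. A curve with $x\not\equiv0$ that returns to $z=0$ must then stop increasing in $y$ at some time. The next lemma bounds from below the cost of this turn. It plays the role of the estimate of the transversal displacement in \cite{LS} and \cite[Section 6]{RST}.

\begin{lemma}\label{lem:turn}
There exist $\delta_0,c_0>0$ with the following property. Let $x:[0,\ell]\to\R$ be of class $C^1$ with $x(0)=0$, let $u=(u_1,u_2):[0,\ell]\to\R^2$ be continuous, and let $P:\R\to\R^2$ be a polynomial of degree at most two. Assume that
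\[
\big|\dot x^2+|u|^2-1\big|\le\delta_0,\qquad |u-P(x)|\le\delta_0\qquad\text{on }[0,\ell],
\]
that $u_1(\ell)\geq1/2$, and that $\int_0^\ell x^2u_1\,dt=0$. Then
\[
\int_0^\ell\dot x^2\,dt\geq c_0\max|x|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of polynomials $Q:[0,1]\to\R^2$ of degree at most two such that $|Q|\le2$ and the image of $Q$ has diameter at least $1/4$. This set is compact. None of its elements satisfies $|Q|^2\equiv1$, as one sees from the leading coefficient. By compactness and equicontinuity, there exist $\eta,c_1\in(0,1)$ such that every $Q\in\mathcal K$ satisfies $\big|1-|Q|^2\big|\geq2\eta$ on some interval of length $c_1$. We set $\delta_0=\eta/8$.

We may assume that $x\not\equiv0$. Then $u_1\le0$ at some time, because $\int x^2u_1=0$. Let $I=x([0,\ell])$, an interval of length $|I|\geq\max|x|$. On $I$ we have $|P|\le1+2\delta_0\le2$, and the first component of $P$ oscillates by at least $1/2-2\delta_0\geq1/4$. After an affine change of variable from $I$ to $[0,1]$, $P$ thus belongs to $\mathcal K$. Hence $\big|1-|P|^2\big|\geq2\eta$ on an interval $J\subset I$ of length $c_1|I|$.

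Since $|u|+|P(x)|\le4$, the assumptions give
\[
\big|\dot x^2-(1-|P(x)|^2)\big|\le5\delta_0\le\eta.
\]
As $\dot x^2\geq0$, it follows that $\dot x^2\geq\eta$ whenever $x\in J$. Therefore
\[
\int_0^\ell\dot x^2\,dt\geq\sqrt\eta\int_{\{x\in J\}}|\dot x|\,dt\geq\sqrt\eta\,c_1|I|.\qedhere
\]
\end{proof}

Below, $C$ denotes a universal constant, which may change from line to line.

\subsection{First example}

By (F3), in step two all minimizers are normal, so the exponential map of a Carnot group of step two is onto. We show that in step three this is no longer true outside the free case. On $\R^6$, with coordinates $(x,y,v,w,z,s)$, consider the orthonormal frame
\begin{equation}\label{eq:step3}
X_1=\partial_x,\qquad X_2=\partial_y+x\,\partial_w+\tfrac{x^2}{2}\partial_z,\qquad X_3=\partial_v+(x+y)\,\partial_s.
\end{equation}
We have $X_{12}=\partial_w+x\partial_z$, $X_{13}=X_{23}=\partial_s$ and $X_{112}=\partial_z$, and the remaining brackets vanish. Thus \eqref{eq:step3} is the left-invariant frame of a Carnot group with growth vector $(3,5,6)$, whose identity is the origin.

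\begin{theorem}\label{thm:step3}
For $\varepsilon\neq0$ small enough, no normal geodesic of \eqref{eq:step3} joins the origin to the point $(0,1,0,0,0,\varepsilon)$.
\end{theorem}

\begin{proof}
Suppose that there is such a geodesic, with unit speed and length $\ell$. Clearly $\ell\geq1$. The momenta $p_v,p_w,p_z$ and $\mu:=p_s$ are constant, and $\dot p_y=-\mu\dot v$. Since $x$ and $v$ vanish at both ends, setting $c=\dot y(\ell)\le 1$ we have $p_y=c-\mu v$, and Hamilton's equations give
\begin{equation}\label{eq:ham3}
\begin{gathered}
\dot y=c+p_wx+\tfrac12p_zx^2-\mu v,\qquad \dot v=p_v+\mu(x+y),\\
\ddot x=-(p_w+p_zx)\,\dot y-\mu\dot v.
\end{gathered}
\end{equation}
The endpoint conditions on $v,w,z,s$ read
\[
\int\dot v=\int x\dot y=\int x^2\dot y=0,\qquad \int(x+y)\dot v=\varepsilon,
\]
where integrals are taken over $[0,\ell]$. We multiply the last equation in \eqref{eq:ham3} by $x$, the second one by $\dot v$, and we integrate. We find
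\begin{equation}\label{eq:two}
\int\dot x^2=\mu\int x\dot v,\qquad\int\dot v^2=\mu\varepsilon.
\end{equation}
The generator $x\partial_x+y\partial_y+v\partial_v+2w\partial_w+3z\partial_z+2s\partial_s$ of the dilations has strain $g$. Hence Lemma~\ref{lem:virial} gives
\begin{equation}\label{eq:three}
\ell=c+2\mu\varepsilon.
\end{equation}

The function $x+y$ goes from $0$ to $1$ with speed at most $\sqrt2$, so that
\[
\mu\varepsilon=\int\dot v^2\geq\frac1{\sqrt2}\int_0^1(p_v+\mu r)^2\,dr\geq\frac{\mu^2}{12\sqrt2}.
\]
Thus $|\mu|\le C|\varepsilon|$. For $\varepsilon$ small, \eqref{eq:three} then yields $\ell\le2$ and $c\geq1/2$. Since $\dot v$ vanishes at some time and $|\ddot v|\le\sqrt2|\mu|$, we also have $|v|+|\dot v|\le C|\varepsilon|$.

We can therefore apply Lemma~\ref{lem:turn} with $u=(\dot y,\dot v)$ and $P(x)=(c+p_wx+\frac12p_zx^2,0)$. Together with the first identity in \eqref{eq:two}, it gives
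\[
c_0\max|x|\le\int\dot x^2\le C\varepsilon^2\max|x|.
\]
For $\varepsilon$ small, this forces $x\equiv0$.

The last equation in \eqref{eq:ham3} now reads $p_w\dot y+\mu\dot v=0$. Integrating it we get $p_w=0$, hence $\mu\dot v\equiv0$. In view of the second identity in \eqref{eq:two}, this implies $\dot v\equiv0$. Thus $\varepsilon=\int(x+y)\dot v=0$, a contradiction.
\end{proof}

\begin{remark}
In particular, this Carnot group has strictly abnormal minimizers. The claim of \cite{TY} that all minimizers are normal in step three thus fails for a general left-invariant metric. The weaker statement proved in \cite{LMOPV}, that each minimizer is normal within some Carnot subgroup, is not affected.
\end{remark}

\subsection{Second example}

In the examples of Section~\ref{sec:rank2}, even the shortest initial arcs of the abnormal curve have no normal lift. We now use local branching to show that this is not needed.

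Let $\beta_1,\beta_2:\R\to[0,1]$ be smooth functions, positive exactly on $(\frac15,\frac25)$ and on $(\frac35,\frac45)$, respectively. In this subsection $C$ may depend on them. For a small $\delta>0$ we set
\[
\psi(y)=\delta\big(\beta_1(y)+\beta_2(y)\big),\qquad a(x,y)=1+2\delta\beta_2(y)\,\frac{x}{1+x^2}.
\]
On $\R^5$, with coordinates $(x,y,v,w,z)$, let
\begin{equation}\label{eq:branch}
X_1=\partial_x,\qquad X_2=\partial_y+x\psi(y)\,\partial_w+\tfrac{x^2}{2}\partial_z,\qquad X_3=\partial_v+x\,\partial_w,
\end{equation}
and declare $X_1,\sqrt a\,X_2,X_3$ to be orthonormal. The distribution is bracket generating, since $X_{13}=\partial_w$ and $X_{112}=\partial_z$. The structure is complete, by the same argument as in Theorem~\ref{thm:codim2}. Consider the unit speed curve
\[
\gamma:[0,1]\to\R^5,\qquad\gamma(t)=(0,t,0,0,0).
\]

\begin{theorem}\label{thm:branch}
For $\delta$ small enough, the following hold:
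\begin{itemize}
\item[(i)] $\gamma|_{[0,3/5]}$ and $\gamma|_{[2/5,1]}$ are normal geodesics;
\item[(ii)] no normal geodesic joins $\gamma(0)$ to $\gamma(1)$;
\item[(iii)] $\gamma$ is the only length minimizer between its endpoints, up to reparametrization.
\end{itemize}
\end{theorem}

\begin{proof}
The Hamiltonian is $H=\frac12(p_x^2+a\,h_2^2+h_3^2)$, where
\[
h_2=p_y+p_wx\psi+\tfrac12p_zx^2,\qquad h_3=p_v+p_wx.
\]
Along its flow $p_v,p_w,p_z$ are constant, and
\begin{equation}\label{eq:hamb}
\begin{gathered}
\dot x=p_x,\qquad \dot y=a\,h_2,\qquad \dot v=h_3,\\
\dot p_x=-(p_w\psi+p_zx)\,\dot y-p_w\dot v-\tfrac12a_xh_2^2,\qquad
\dot p_y=-p_wx\psi'\,\dot y-\tfrac12a_yh_2^2.
\end{gathered}
\end{equation}
Hence the normal lifts of $\gamma$ over an interval $I$ are the constant covectors with $p_x=p_v=0$, $p_y=1$, and
\begin{equation}\label{eq:cond}
p_w(\beta_1+\beta_2)+\beta_2=0\qquad\text{on }I.
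\end{equation}
We can take $p_w=0$ on $[0,\frac35]$ and $p_w=-1$ on $[\frac25,1]$, which proves (i). No value of $p_w$ works on $[0,1]$, so $\gamma$ is not normal.

To prove (ii), consider a unit speed normal geodesic from $\gamma(0)$ to $\gamma(1)$, of length $\ell$. The endpoint conditions on $v,w,z$ read
\[
\int\dot v=\int x(\psi\dot y+\dot v)=\int x^2\dot y=0.
\]
Since $|h_3|\le1$ and $h_3(0)=p_v$, we have $|p_wx|\le2$. By \eqref{eq:hamb}, $|\dot p_y|\le C\delta$, and $\dot p_y=0$ unless $y\in[0,1]$. The endpoint conditions and an integration by parts give
\begin{gather}
\int\dot x^2=-\int x\,\dot p_x=\frac12\int x\,a_xh_2^2\le C\delta\,\ell\,\min\{1,\max|x|\},\label{eq:vx}\\
\int(h_2\dot y+h_3\dot v)=\int p_y\dot y=p_y(\ell)-\int y\,\dot p_y\le p_y(\ell)+C\delta\,\ell.\label{eq:vy}
\end{gather}
The left-hand sides of \eqref{eq:vx} and \eqref{eq:vy} add up to $\ell$, so that $(1-C\delta)\ell\le p_y(\ell)$. Moreover $p_y(\ell)=\dot y(\ell)\le1$, and $\ell\geq1-C\delta$ because $|\dot y|\le\sqrt a$. For $\delta$ small, we thus have $\ell\le2$ and $\dot y(\ell)\geq1/2$.

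Let $u=(\dot y,\dot v)$ and $P(x)=\big(p_y(\ell)+\frac12p_zx^2,\ p_v+p_wx\big)$. By the above bounds,
\[
|u-P(x)|\le C\delta,\qquad \big|\dot x^2+|u|^2-1\big|\le C\delta.
\]
Lemma~\ref{lem:turn} and \eqref{eq:vx} give $c_0\max|x|\le C\delta\max|x|$, hence $x\equiv0$. Then $\dot v=p_v$ is constant, so it vanishes, and the geodesic is $\gamma$. This is a contradiction, and (ii) is proved.

By (ii), every minimizer from $\gamma(0)$ to $\gamma(1)$ has an abnormal lift. Along it $p_v,p_w,p_z$ are constant and $p_x=h_2=h_3=0$. If $p_w\ne0$, the equation $h_3=0$ shows that $x$ is constant. If $p_w=0$, then $p_v=0$, $p_y$ is constant, and $p_z\ne0$ because the lift is nonzero. Again $x$ is constant, since $h_2=0$. The minimizer therefore lies in $\{x=0\}$, where the length of a horizontal curve is the Euclidean length of its projection on the $(y,v)$-plane. This proves (iii).
\end{proof}

\begin{remark}
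The abnormal lifts of $\gamma$ over $I$ are the nonzero covectors $p_w\,dw+p_z\,dz$ with $p_w\psi=0$ on $I$. For the arc starting at $\gamma(\frac25)$, the dimension of $\Aa_t$ thus drops from two to one at the point $\gamma(\frac35)$. By the theorem of \cite{MR}, the normal geodesics through $\gamma|_{[2/5,3/5]}$ branch there, and they are distinguished by the value of $p_w$. The minimizer arrives with $p_w=0$ and leaves along the branch $p_w=-1$. This is a local normal branching in the sense of \cite[Section 5]{RST}.
\end{remark}

We conclude with two problems that our methods do not settle. The sets that we prove to be missed by the exponential map have codimension at least two, and the manifolds of our examples are not compact.

\begin{question}
On a complete sub-Riemannian manifold, does the image of the exponential map always have full measure? On a compact one, is the exponential map always onto?
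\end{question}

The first question is the extension to arbitrary corank of the result of \cite{RT}. A positive answer would have followed from the Sard conjecture, which has been disproved in \cite{LRT}.

\end{document}
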